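\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\Op}{\mathscr R}
\newcommand{\gr}[1]{\langle#1\rangle}
\newcommand{\con}[1]{\overset{#1}{=}}
\newcommand{\simi}[1]{\overset{#1}{\sim}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand*{\head}[1]{\subsubsection*{#1}}
\newenvironment{claim}[1]
 {\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]\itshape}
 {\end{trivlist}}

\begin{document}

\title{\large\bf A short proof that homotopy similarity is an equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-3\bigskipamount}

\begin{abstract}\noindent
We give a short proof of Podkorytov's theorem that $r$-similarity of
based maps $X\to Y$ is a homotopy-invariant equivalence. It works for
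any compact Hausdorff space $X$ and any CW-complex $Y$.
\end{abstract}


\head{\S~1. Introduction}

Throughout, $X$ is a based compact Hausdorff space, $Y$ is a based
CW-complex, and $r\ge0$ is an integer. Neither space need be connected.
An \emph{ensemble} is a finite formal sum
\begin{equation}\label{ens}
A=\sum_i u_ia_i,\qquad u_i\in\Z,
\end{equation}
of based maps $a_i:X\to Y$. Ensembles form a free abelian group
$\gr{Y^X}$, and we identify each map with its basis element. Write
$\F_r(X)$ for the collection of sets
$T=\{*,x_1,\dotsc,x_s\}\subseteq X$, where $*$ is the basepoint and
$0\le s\le r$. Two ensembles are \emph{$r$-congruent},
$$
A\con r B,
$$
if $A|_T=B|_T$ in $\gr{Y^T}$ for every $T\in\F_r(X)$. Let
$\gr{[a]}\subseteq\gr{Y^X}$ be the subgroup spanned by the based
homotopy class $[a]$ of a map $a$. Podkorytov \cite{sim} defined
\emph{$r$-similarity} of maps by the rule
$$
a\simi r b
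\quad\Longleftrightarrow\quad
A\con r b\ \text{ for some }A\in\gr{[a]}.
$$

For a compact CW-complex $X$, he proved that this relation depends on
the homotopy classes only \cite[Theorem~5.2]{sim} and that it is an
equivalence \cite[Theorem~8.1]{sim}, as A.~V.~Malyutin had conjectured.
The hard part is symmetry. We reprove both statements (Theorem~5.2),
together with the symmetric criterion \cite[Theorem~7.3]{sim}
(Theorem~5.1).

All three follow from one fact about a single homotopy class
(Theorem~4.2). For compact $Y$, any ensemble in $\gr{[a]}$ with
coefficient sum $1$ can be turned into $a$, up to $r$-congruence, by a
linear operator $P$ that preserves congruences and all the subgroups
$\gr{[b]}$. Symmetry is then immediate: if $A\in\gr{[a]}$ and
$A\con r b$, then
$$
a\con r PA\con r Pb\in\gr{[b]}.
$$

The closest earlier argument, and the only general one known to us, is
the original one \cite[\S\S~4--8]{sim}. We use none of its statements,
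but we keep several of its ideas: letting a homotopy act pointwise on
all maps at once (Lemma~5.1 there; see also the proof of
\cite[Theorem~6.1]{str}), discarding a point at which all maps agree
(Case~2 of Lemma~7.1), cutting a homotopy by a partition of unity
(Lemma~7.2), and correcting an ensemble by induction on $r$
(Theorem~7.3). A short proof was known when $X$ has a comultiplication
and a coinversion that make $[X,Y]$ a group \cite[\S~4]{cir}.

The simplification comes from the way the maps of an ensemble are made
to agree on a small open set. In \cite{sim}, each map is moved by its
own homotopy, which depends on the restriction of the map to an open
set. Congruences must therefore first be extended from finite sets to
unions of members of an open cover \cite[\S~6]{sim}, and this cover has
to be refined using local contractibility and carried through the
construction and case analysis of \cite[\S~7]{sim}. We move all the
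maps by one pointwise operator and choose the open set afterwards
(Lemma~4.1). Such an operator preserves congruences automatically, so
these steps disappear. A single homotopy extension lemma (Lemma~3.1)
supplies all the operators we need.


\head{\S~2. Preliminaries}

\emph{Maps} and their \emph{homotopies} ($\sim$) are based, whereas
\emph{continuous functions} and \emph{neighbourhoods} are not. We put
$I=[0,1]$. As in \cite{str}, the ensemble \eqref{ens} is called
\emph{affine} if $\sum_iu_i=1$. Restriction to $\{*\}$ records exactly
the coefficient sum, so $A$ is affine if and only if $A\con0a$ for one
(equivalently, any) map $a$.

Let $\Op$ be the set of endomorphisms $P$ of the group $\gr{Y^X}$ such
that
\begin{itemize}
\item[(R1)] $P\gr{[a]}\subseteq\gr{[a]}$ for every map $a$;
\item[(R2)] $A|_T=0$ implies $(PA)|_T=0$, for every ensemble $A$ and
every finite set $T\subseteq X$ containing $*$.
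\end{itemize}
This set contains the identity $1$ and is closed under sums,
differences, and compositions. By (R2), its elements preserve
$r$-congruence for every $r$.

From general topology we need the Tietze theorem, the Urysohn lemma,
and partitions of unity, all on compact Hausdorff spaces. About
CW-complexes we need two facts: a compact subset lies in a finite
subcomplex \cite[Proposition~A.1]{Hat}, and a finite complex embeds in
some $\R^n$ as a retract of an open set \cite[Corollary~A.10]{Hat}.


\head{\S~3. Deformations}

In this section, $Y$ is compact.

A \emph{deformation} is a continuous function
$g:X\times Y\times I\to Y$ with
$$
g(x,y,0)=y,\qquad g(*,*,t)=*.
$$
Given a continuous function $\tau:X\to I$ and a map $d:X\to Y$, define
the map $g_\tau d$ by
$$
(g_\tau d)(x)=g(x,d(x),\tau(x)),
$$
and extend $g_\tau$ linearly to ensembles. The constant functions $0$
and $1$ give the operators $g_0=1$ and $g_1$.

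We have $g_\tau\in\Op$. Indeed, $g_{t\tau}d$, $t\in I$, is a homotopy
from $d$ to $g_\tau d$, which gives (R1). The same formula defines an
endomorphism of $\gr{Y^T}$ taking $A|_T$ to $(g_\tau A)|_T$, which
gives (R2). The formula also shows that, for any ensemble $A$,
\begin{equation}\label{loc}
(g_\sigma A)|_T=(g_\tau A)|_T
\qquad\text{if $\sigma=\tau$ on $T\setminus\{*\}$.}
\end{equation}

\begin{claim}{3.1. Lemma.}
Let $a,b:X\to Y$ be homotopic maps. Let $S\subseteq X\times Y$ be a
finite set such that $y$ and $b(x)$ are joined by a path whenever
$(x,y)\in S$. Then there is a deformation $g$ such that $g_1a=b$ and
$g(x,y,1)=b(x)$ for all $(x,y)$ in a neighbourhood of $S$.
\end{claim}

\begin{proof}[Proof \textup{(after the usual proof of Borsuk's homotopy
extension theorem \cite{Bor,HW})}]
Let $Y\subseteq N\subseteq\R^n$, where $N$ is open and $\rho:N\to Y$ is
a retraction. Put $Z=X\times Y$, and let $C\subseteq Z$ be the union of
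$S$ and the graph of $a$. It is closed. Choose a homotopy $h_t$ from
$a$ to $b$. Define a continuous function
$$
H:(Z\times\{0,1\})\cup(C\times I)\to Y
$$
by
$$
H(x,y,0)=y,\qquad H(x,y,1)=b(x),\qquad H(x,a(x),t)=h_t(x),
$$
and by letting $t\mapsto H(x,y,t)$ be a path from $y$ to $b(x)$ for
each $(x,y)\in S$ off the graph. By the Tietze theorem, $H$ extends to
a continuous function $H:Z\times I\to\R^n$. The set
$$
W=\{\,z\in Z:H(\{z\}\times I)\subseteq N\,\}
$$
contains $C$ and is open because $I$ is compact. Choose a continuous
function $\lambda:Z\to I$ equal to $1$ on a neighbourhood of $C$ and to
$0$ outside $W$. Then $H(z,t\lambda(z))\in N$ for all $z$ and $t$, and
we can put
$$
g(z,t)=\rho(H(z,t\lambda(z))).
$$
We have $g(x,y,0)=y$ and $g(*,*,t)=h_t(*)=*$, so $g$ is a deformation.
Wherever $\lambda(x,y)=1$, we have $g(x,y,1)=b(x)$. This gives both
assertions.
\end{proof}


\head{\S~4. Recovering a map from an ensemble}

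We still assume $Y$ compact.

\begin{claim}{4.1. Lemma.}
Let $a:X\to Y$ be a map, $r\ge1$, and $B\in\gr{[a]}$ be an ensemble
with $B\con{r-1}a$. Then for each $x_0\in X$ there are an open
neighbourhood $U$ of $x_0$ and an operator $K\in\Op$ such that
$$
(KB-a)|_T=0
$$
whenever $T\in\F_r(X)$ and $T\setminus\{*\}$ meets $U$.
\end{claim}

\begin{proof}
Write $B=\sum_kv_kb_k$ with $b_k\sim a$. Each $b_k(x_0)$ is joined to
$a(x_0)$ by a path. Apply Lemma~3.1 with $b=a$ and with $S$ consisting
of the points $(x_0,b_k(x_0))$, and put $K=g_1$. Then $Ka=a$, and the
finitely many maps $Kb_k$ coincide with $a$ on some open neighbourhood
$U$ of $x_0$.

Let $T\in\F_r(X)$ contain a point $x\in U$, $x\ne*$. Then
$T'=T\setminus\{x\}$ belongs to $\F_{r-1}(X)$. Since $KB-a=K(B-a)$,
(R2) gives $(KB-a)|_{T'}=0$. Extending each map $T'\to Y$ by
$x\mapsto a(x)$ defines a homomorphism $\gr{Y^{T'}}\to\gr{Y^T}$. It
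takes $(KB-a)|_{T'}$ to $(KB-a)|_T$, because $(Kb_k)(x)=a(x)$ for all
$k$. Hence $(KB-a)|_T=0$.
\end{proof}

\begin{claim}{4.2. Theorem.}
Let $a:X\to Y$ be a map and $A\in\gr{[a]}$ be an affine ensemble. Then
for every $r\ge0$ there is $P\in\Op$ such that $PA\con ra$.
\end{claim}

\begin{proof}
For $r=0$, take $P=1$. Let $r\ge1$ and assume, by induction, that
$QA\con{r-1}a$ for some $Q\in\Op$. By (R1), $QA\in\gr{[a]}$. Apply
Lemma~4.1 to $B=QA$ at every point of $X$. Finitely many of the
resulting open sets, $U_1,\dotsc,U_m$, cover $X$; let $K_1,\dotsc,K_m$
be the corresponding operators. Take a partition of unity
$\phi_1,\dotsc,\phi_m$ with $\phi_j=0$ outside $U_j$, and put
$\tau_j=\phi_1+\dotsb+\phi_j$. Thus $\tau_0=0$ and $\tau_m=1$.

For any deformation $g$ and any $j=1,\dotsc,m$, we have
\begin{equation}\label{key}
(g_{\tau_j}-g_{\tau_{j-1}})(K_jQA-a)\con r0.
\end{equation}
Indeed, let $T\in\F_r(X)$. If $T\setminus\{*\}$ meets $U_j$, the left
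side vanishes on $T$ by Lemma~4.1 and (R2). Otherwise
$\tau_j=\tau_{j-1}$ on $T\setminus\{*\}$, and it vanishes on $T$ by
\eqref{loc}. Summing \eqref{key} over $j$ gives
$$
P_gA\con r g_1a-a,
\qquad\text{where}\quad
P_g=\sum_{j=1}^m(g_{\tau_j}-g_{\tau_{j-1}})K_jQ\in\Op.
$$

Write $A=\sum_iu_ia_i$ with $a_i\sim a$. Lemma~3.1 with $S=\varnothing$
provides deformations $g^i$ such that $g^i_1a=a_i$. Put
$P=1-\sum_iu_iP_{g^i}\in\Op$. Since $\sum_iu_i=1$,
\[
PA\con r A-\sum_iu_i(a_i-a)=a.\qedhere
\]
\end{proof}


\head{\S~5. Similarity as equality of subgroups}

Now $Y$ is any based CW-complex.

For a map $a:X\to Y$, let $M_r(a)\subseteq\gr{Y^X}$ be the subgroup of
ensembles that are $r$-congruent to an element of $\gr{[a]}$. Thus
$a\simi rb$ means that $b\in M_r(a)$.

\begin{claim}{5.1. Theorem.}
For maps $a,b:X\to Y$, the following conditions are equivalent:
\begin{itemize}
\item[\textup{(i)}] $a\simi rb$;
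\item[\textup{(ii)}] $A\con rB$ for some affine ensembles
$A\in\gr{[a]}$ and $B\in\gr{[b]}$;
\item[\textup{(iii)}] $M_r(a)=M_r(b)$.
\end{itemize}
\end{claim}

\begin{proof}
Condition (iii) implies (i) because $b\in M_r(b)$. Condition (i)
implies (ii), with $B=b$, because an ensemble $r$-congruent to a map is
affine.

Assume (ii). As this condition is symmetric, it is enough to prove
$M_r(b)\subseteq M_r(a)$, that is, $b'\in M_r(a)$ for each map
$b'\sim b$. Choose homotopies from the maps of $A$ to $a$ and from the
maps of $B$ to $b'$. Their images lie in a finite subcomplex
$Y'\subseteq Y$. The congruence $A\con rB$ holds over $Y'$ too, since
$\gr{Y'^T}$ is a subgroup of $\gr{Y^T}$. Theorem~4.2, applied to the
map $b':X\to Y'$ and the ensemble $B$, gives an operator $P$ on
$\gr{Y'^X}$ satisfying (R1), (R2), and $PB\con rb'$. By (R2),
$$
b'\con rPB\con rPA.
$$
By (R1), the maps of $PA$ are homotopic to $a$ in $Y'$, and so in $Y$.
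Hence $b'\in M_r(a)$.
\end{proof}

\begin{claim}{5.2. Theorem {\mdseries(Podkorytov, for cellular $X$)}.}
On the set of maps $X\to Y$, $r$-similarity is reflexive, symmetric,
and transitive. Whether $a\simi rb$ holds depends only on $[a]$ and
$[b]$.
\end{claim}

\begin{proof}
By Theorem~5.1, $a\simi rb$ if and only if $M_r(a)=M_r(b)$. The
subgroup $M_r(a)$ depends only on $[a]$ by its definition.
\end{proof}


\begin{thebibliography}{9}

\bibitem{Bor}
K.~Borsuk, Sur les prolongements des transformations continues,
Fund.\ Math.\ \textbf{28} (1937), 99--110.

\bibitem{Hat}
A.~Hatcher, Algebraic topology, Cambridge University Press, 2002.

\bibitem{HW}
W.~Hurewicz, H.~Wallman, Dimension theory, Princeton University Press,
1941.

\bibitem{sim}
S.~S.~Podkorytov, Homotopy similarity of maps,
arXiv:2308.00859 (2023).

\bibitem{cir}
S.~S.~Podkorytov, Homotopy similarity of maps. Maps of the circle,
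arXiv:2406.02526 (2024).

\bibitem{str}
S.~S.~Podkorytov, Homotopy similarity of maps. Strong similarity,
arXiv:2512.16500 (2025).

\end{thebibliography}

\end{document}
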